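\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\rn}{\mathbb R^n}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\M}{\mathcal M}
\newcommand{\wh}{\widehat}
\newcommand{\ve}{\varepsilon}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Prop}[Theorem]{Proposition}

\begin{document}

\title[The Marcinkiewicz theorem with a Lorentz condition]{A short proof of the Marcinkiewicz theorem for multipliers in Lorentz--Sobolev spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $0<s_1\le\dots\le s_n<1$, where $s_1$ occurs exactly $d+1$ times. Grafakos, Masty\l o and Slav\'ikov\'a proved that a bounded function on $\rn$ is an $L^p$ Fourier multiplier for $|\frac1p-\frac12|<s_1$, $1<p<\infty$, if the mixed derivatives of order $(s_1,\dots,s_n)$ of its rescaled dyadic pieces are bounded in the Lorentz space generated by $t^{s_1}\log^d(e+1/t)$. We give a short proof, which treats all values of $s_1$ at once and needs neither analytic families of operators nor the theory of rearrangement-invariant spaces. With one more lemma, the argument lowers the power of the logarithm to the optimal value $(1-s_1)d$, as those authors conjectured.
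\end{abstract}

\maketitle

\section{Introduction}

Each $\sigma\in L^\infty(\rn)$ determines an operator
\[
T_\sigma f=(\sigma\wh f\,)^\vee,\qquad\text{where}\quad \wh f(\xi)=\int_{\rn}f(x)e^{-2\pi ix\cdot\xi}\,dx,
\]
which is bounded on $L^2(\rn)$. The theorem of Marcinkiewicz \cite{Mar} gives boundedness on $L^p(\rn)$, $1<p<\infty$, under a scale-invariant condition involving one derivative of $\sigma$ in each variable. This paper concerns a limiting form of that theorem, with less than one derivative in each variable.

Fix a Schwartz function $\psi$ on $\R$ such that $\wh\psi$ vanishes outside $\{1/2\le|\xi|\le2\}$ and $\sum_{l\in\Z}\wh\psi(2^{-l}\xi)=1$ for $\xi\ne0$. For $j\in\Z^n$ and $s=(s_1,\dots,s_n)$ put
\begin{gather*}
\wh\Psi(\xi)=\prod_{i=1}^n\wh\psi(\xi_i),\qquad
\Gamma(s)=\prod_{i=1}^n(I-\partial_i^2)^{s_i/2},\\
D_jg(\xi)=g(2^{j_1}\xi_1,\dots,2^{j_n}\xi_n).
\end{gather*}
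Conditions on the functions $\Gamma(s)[\wh\Psi D_j\sigma]$ in Lebesgue spaces were studied by Carbery \cite{Car}, Carbery and Seeger \cite{CS}, and Grafakos and Slav\'ikov\'a \cite{GS1}. According to \cite{GS1}, if $s_1$ is the smallest of the $s_i$, then a uniform bound in $L^r$ with $r>1/s_1$ yields $L^p$ boundedness for $|1/p-1/2|<s_1$. For distinct $s_i$, Grafakos \cite{Gra} reached the limiting space $L^{1/s_1,1}$. Grafakos, Masty\l o and Slav\'ikov\'a \cite{GMS} found that a logarithmic correction is needed when $s_1$ is repeated.

For $0<\alpha<1$ and $\beta\ge0$, fix a concave function $\phi_{\alpha,\beta}$ on $[0,\infty)$ that vanishes at $0$ and satisfies
\[
\phi_{\alpha,\beta}(t)\approx t^\alpha\log^\beta(e+1/t),\qquad t>0.
\]
For such a function $\phi$, the Lorentz space $\Lambda_\phi$ on $\rn$ has the norm $\|g\|_{\Lambda_\phi}=\int_0^\infty g^*\,d\phi$, where $g^*$ is the nonincreasing rearrangement of $|g|$. Our purpose is to give a simple proof of the main result of \cite{GMS}.

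\begin{Theorem}[{\cite[Theorem 1.1]{GMS}}]\label{main}
Suppose that $0<s_1\le\dots\le s_n<1$, and let $d$ be the number of indices $i\ge2$ with $s_i=s_1$. Let $1<p<\infty$ and $|1/p-1/2|<s_1$. If $\sigma\in L^\infty(\rn)$ and
\[
K:=\sup_{j\in\Z^n}\big\|\Gamma(s)[\wh\Psi D_j\sigma]\big\|_{\Lambda_{\phi_{s_1,d}}}<\infty,
\]
then $\|T_\sigma f\|_{L^p}\le CK\|f\|_{L^p}$ for all Schwartz functions $f$, with $C$ independent of $\sigma$ and $f$. In particular, $T_\sigma$ extends boundedly to $L^p(\rn)$.
\end{Theorem}

The proof in \cite{GMS} first treats $s_1>1/2$ by a pointwise maximal estimate, which rests on a Hausdorff--Young inequality for the spaces $\Lambda_\phi$ and on distribution function bounds in their duals. The remaining cases require a limiting Sobolev embedding, Boyd's theorem, and complex interpolation of a family of multipliers built from measure-preserving maps.

We estimate the form $\langle T_\sigma f,h\rangle$ instead, and place a maximal function on \emph{both} $f$ and $h$. This removes the threshold $1/2$, and with it the need to interpolate. After the kernel is cut into dyadic pieces, the ordinary Hausdorff--Young inequality gives such an estimate in terms of a Besov norm of the multiplier (Lemma~\ref{bilinear}). Young's convolution inequality bounds that norm by $K$ (Proposition~\ref{embedding}); the logarithm comes from counting dyadic rectangles of a given volume. The proof is complete at the end of Section~\ref{S:core}.

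It is also shown in \cite[Example 4.4 and Remark 6.7]{GMS} that the power of the logarithm cannot be smaller than $(1-s_1)d$, that any larger power suffices if $s_1\le1/2$, and that $s_1d$ suffices if $s_1>1/2$. In Section~\ref{S:optimal} we sharpen one step of our argument and obtain Conjecture~1.2 of \cite{GMS}, for which we know of no earlier proof.

\begin{Theorem}\label{optimal}
Theorem~\ref{main} remains true with $\phi_{s_1,(1-s_1)d}$ in place of $\phi_{s_1,d}$.
\end{Theorem}

The passage through a Besov space has a one-parameter precedent, which is the work closest to ours. Seeger and Trebels \cite[Appendix A]{ST} used embeddings to compare the Lorentz--Sobolev form of H\"ormander's theorem \cite{GS2} with its Besov form, due to Seeger (see \cite{See}). Their Theorem~1.2 contains the case $n=1$ of Proposition~\ref{embedding}. Localizing an off-diagonal estimate to the scale of the kernel is a device of Fefferman and Stein from the theory of Bochner--Riesz means \cite{Fef}, and sums of rescaled off-diagonal norms control bilinear forms in the work of Beltran, Roos and Seeger \cite{BRS}. We claim no novelty for the intermediate multiplier bound \eqref{besovbound}, which is akin to the variation-norm theorems of Coifman, Rubio de Francia and Semmes \cite{CRS} and Xu \cite{Xu}. Lemma~\ref{jawerth} is a form of Jawerth's embedding \cite{Jaw}, known for mixed smoothness from Hansen and Vyb\'iral \cite{HV}; for the periodic setting see Temlyakov \cite{Tem}. None of these results is assumed below.

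We write $A\lesssim B$ if $A\le CB$, where $C$ depends only on $n$, the exponents, and the fixed auxiliary functions, and $A\approx B$ if $A\lesssim B\lesssim A$. Further, $\langle f,h\rangle=\int f\overline h$, $p'=p/(p-1)$, and $|E|$ is the Lebesgue measure of $E$. For $k\in\N_0^n=\{0,1,2,\dots\}^n$ we set $|k|=k_1+\dots+k_n$.

\section{Background material}

Let $\M f(x)$ be the supremum of the averages of $|f|$ over the axis-parallel rectangles containing $x$, and let $\M_qf=(\M|f|^q)^{1/q}$. Then
\begin{equation}\label{FS}
\Big\|\Big(\sum_j(\M_qf_j)^2\Big)^{1/2}\Big\|_{L^p}
\lesssim\Big\|\Big(\sum_j|f_j|^2\Big)^{1/2}\Big\|_{L^p}
\end{equation}
for $1<p<\infty$ and $1\le q<\min\{p,2\}$. This is the Fefferman--Stein maximal inequality \cite{FS} on $L^{p/q}(\ell^{2/q})$, applied in each variable in turn.

Fix $\zeta\in\mathscr C_0^\infty(\R\setminus\{0\})$ equal to $1$ on $\{1/2\le|\xi|\le2\}$. For $j\in\Z^n$ let $\Delta_j$ be the multiplier operator with symbol $\prod_i\zeta(2^{-j_i}\xi_i)$. The product Littlewood--Paley inequality (see \cite[Section 6.1]{CFA}) states that
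\begin{equation}\label{LP}
\Big\|\Big(\sum_{j\in\Z^n}|\Delta_jf|^2\Big)^{1/2}\Big\|_{L^p}\lesssim\|f\|_{L^p},\qquad1<p<\infty.
\end{equation}

About Lorentz spaces we need only the layer cake formulas. If $E_\tau=\{|g|>\tau\}$ and $g_\tau=\chi_{E_\tau}\,g/|g|$, then
\begin{equation}\label{layer}
g=\int_0^\infty g_\tau\,d\tau,\qquad \|g\|_{\Lambda_\phi}=\int_0^\infty\phi(|E_\tau|)\,d\tau.
\end{equation}
In particular, $\Lambda_{\phi_{\alpha,\beta}}\subset L^{1/\alpha}$ by Minkowski's inequality.

Finally, fix an even $\eta\in\mathscr C_0^\infty(\R)$ with $\chi_{[-1/2,1/2]}\le\eta\le\chi_{[-1,1]}$. The functions $\eta_0=\eta$ and $\eta_l(y)=\eta(2^{-l}y)-\eta(2^{1-l}y)$, $l\ge1$, are nonnegative and have sum $1$. For $k\in\N_0^n$ let $P_k$ be the multiplier operator with symbol $\prod_i\eta_{k_i}(y_i)$. If $m\in L^2(\rn)$, then $m=\sum_kP_km$ in $L^2$, and $(P_km)^\vee$ is supported in the rectangle
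\[
R_k=\prod_{i=1}^n[-2^{k_i},2^{k_i}],\qquad |R_k|=2^{n+|k|}.
\]
For $1<\rho<\infty$ we use the Besov norm of dominating mixed smoothness
\[
\|m\|_{B_\rho}=\sum_{k\in\N_0^n}2^{|k|/\rho}\|P_km\|_{L^\rho}.
\]

\section{A preliminary estimate}

The following lemma handles one dyadic piece of the multiplier.

\begin{Lemma}\label{bilinear}
Let $1<q,r<2$ and $1/\rho=1/q+1/r-1$. For $m\in L^2\cap L^\infty$, $j\in\Z^n$, and Schwartz functions $f,h$ on $\rn$,
\[
|\langle T_{D_jm}f,h\rangle|\le4^n\|m\|_{B_\rho}\int_{\rn}\M_qf\,\M_rh\,dx.
\]
\end{Lemma}

\begin{proof}
We have $D_jT_{D_jm}=T_mD_j$, and $\M$ commutes with $D_j$. By a change of variables we may therefore take $j=0$.

Fix $k$ and write $T=T_{P_km}$, $R=R_k$. Since $1/\rho+1/q'+1/r'=1$, Plancherel's theorem and the H\"older and Hausdorff--Young inequalities give
\begin{equation}\label{HY}
|\langle TF,H\rangle|=\Big|\int_{\rn}P_km\,\wh F\,\overline{\wh H}\,d\xi\Big|
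\le\|P_km\|_{L^\rho}\|F\|_{L^q}\|H\|_{L^r}
\end{equation}
for bounded $F,H$ with compact support. The kernel of $T$ is integrable and supported in $R$, so $T(f\chi_{x+R})$ is supported in $x+2R$. As $f=|R|^{-1}\int f\chi_{x+R}\,dx$, Fubini's theorem shows that
\[
\langle Tf,h\rangle=\frac1{|R|}\int_{\rn}\big\langle T(f\chi_{x+R}),\,h\chi_{x+2R}\big\rangle\,dx.
\]
Apply \eqref{HY} to the integrand, and use
\[
\|f\chi_{x+R}\|_{L^q}\le|R|^{1/q}\M_qf(x),\qquad
\|h\chi_{x+2R}\|_{L^r}\le2^n|R|^{1/r}\M_rh(x).
\]
The result is
\[
|\langle T_{P_km}f,h\rangle|\le2^n|R_k|^{1/\rho}\|P_km\|_{L^\rho}\int_{\rn}\M_qf\,\M_rh\,dx.
\]
Since $m=\sum_kP_km$ in $L^2$, summing over $k$ proves the lemma.
\end{proof}

\section{A limiting case Besov embedding}\label{S:embedding}

From now on $s$ and $d$ are as in Theorem~\ref{main}. The number $d$ enters only through the following bound, valid for each fixed $v>0$:
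\begin{equation}\label{count}
\sum_{|k|=N}2^{-v\,k\cdot s}\lesssim2^{-vNs_1}(N+1)^d,\qquad N\in\N_0.
\end{equation}
To see this, write $k\cdot s=Ns_1+\sum_{i>d+1}(s_i-s_1)k_i$. The index $k_1$ is determined by the others, each of $k_2,\dots,k_{d+1}$ takes at most $N+1$ values, and the remaining indices contribute convergent geometric series.

\begin{Prop}\label{embedding}
Let $0<1/\rho<s_1$. If $m\in L^2(\rn)$ and $\Gamma(s)m\in\Lambda_{\phi_{s_1,d}}$, then
\[
\|m\|_{B_\rho}\lesssim\|\Gamma(s)m\|_{\Lambda_{\phi_{s_1,d}}}.
\]
\end{Prop}

\begin{proof}
Let $g=\Gamma(s)m$. Then $P_km=2^{-k\cdot s}G_k*g$, where
\[
G_k(x)=\prod_{i=1}^nG^i_{k_i}(x_i),\qquad
\wh{G^i_l}(y)=2^{ls_i}\eta_l(y)(1+4\pi^2y^2)^{-s_i/2}.
\]
For $l\ge1$ the functions
\[
\wh{G^i_l}(2^ly)=\big(\eta(y)-\eta(2y)\big)(4^{-l}+4\pi^2y^2)^{-s_i/2}
\]
are supported in $\{1/4\le|y|\le1\}$, and their derivatives of each order are bounded uniformly in $l$. Also, $G^i_0$ is a Schwartz function. Two integrations by parts thus give
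\begin{equation}\label{kernel}
|G^i_l(x)|\lesssim w_l(x):=2^l(1+2^l|x|)^{-2},\qquad l\ge0.
\end{equation}
By Young's inequality, for $1\le u\le\rho$ and $b\in L^u(\rn)$,
\begin{equation}\label{young}
c_k(b):=2^{|k|/\rho}\|G_k*b\|_{L^\rho}\lesssim2^{|k|/u}\|b\|_{L^u}.
\end{equation}

Set $S(b)=\sum_k2^{-k\cdot s}c_k(b)$. By \eqref{layer} and Minkowski's inequality,
\begin{equation}\label{reduction}
\|m\|_{B_\rho}=S(g)\le\int_0^\infty S(g_\tau)\,d\tau.
\end{equation}
In view of the second formula in \eqref{layer}, it suffices to show that $S(b)\lesssim\phi_{s_1,d}(t)$ whenever $|b|\le\chi_E$ and $|E|=t\in(0,\infty)$.

For such $b$, estimates \eqref{count} and \eqref{young} yield
\begin{equation}\label{shell}
\sum_{|k|=N}2^{-k\cdot s}c_k(b)\lesssim t^{s_1}(N+1)^d\,(2^Nt)^{\frac1u-s_1}.
\end{equation}
Fix $\ve>0$ with $1/\rho<s_1-\ve$ and $s_1+\ve<1$, and put $L=\log_2(1/t)$, so that $2^Nt=2^{N-L}$. Take $1/u=s_1+\ve$ if $N\le L$, and $1/u=s_1-\ve$ if $N>L$. With $L_+=\max\{L,0\}$ we have
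\begin{equation}\label{peetre}
N+1\le(1+L_+)(1+|N-L|),
\end{equation}
and therefore
\[
S(b)\lesssim t^{s_1}(1+L_+)^d\sum_{N\ge0}(1+|N-L|)^d\,2^{-\ve|N-L|}\lesssim\phi_{s_1,d}(t).\qedhere
\]
\end{proof}

\section{The proof of the main theorem}\label{S:core}

\begin{proof}[Proof of Theorem~\ref{main}]
Since
\[
\frac1{\min\{p,2\}}+\frac1{\min\{p',2\}}-1=\Big|\frac1p-\frac12\Big|<s_1,
\]
we can choose $1<q<\min\{p,2\}$ and $1<r<\min\{p',2\}$ such that the positive number $1/\rho:=1/q+1/r-1$ is less than $s_1$.

Put $m_j=\wh\Psi D_j\sigma\in L^2\cap L^\infty$ and $B=\sup_j\|m_j\|_{B_\rho}$. We have $\sigma=\sum_jD_{-j}m_j$ almost everywhere, and $\sum_j|D_{-j}m_j|\in L^\infty$. The symbol of $\Delta_j$ equals $1$ on the support of $D_{-j}m_j$. So for Schwartz functions $f,h$, dominated convergence on the Fourier side gives
\[
\langle T_\sigma f,h\rangle=\sum_{j\in\Z^n}\langle T_{D_{-j}m_j}\Delta_jf,\Delta_jh\rangle.
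\]
Using Lemma~\ref{bilinear}, the Cauchy--Schwarz and H\"older inequalities, and then \eqref{FS} and \eqref{LP}, we obtain
\begin{align*}
|\langle T_\sigma f,h\rangle|
&\lesssim B\int_{\rn}\sum_j\M_q(\Delta_jf)\,\M_r(\Delta_jh)\,dx\\
&\le B\,\Big\|\Big(\sum_j(\M_q\Delta_jf)^2\Big)^{1/2}\Big\|_{L^p}
\Big\|\Big(\sum_j(\M_r\Delta_jh)^2\Big)^{1/2}\Big\|_{L^{p'}}\\
&\lesssim B\,\|f\|_{L^p}\|h\|_{L^{p'}}.
\end{align*}
By duality,
\begin{equation}\label{besovbound}
\|T_\sigma f\|_{L^p}\lesssim\sup_{j\in\Z^n}\|\wh\Psi D_j\sigma\|_{B_\rho}\,\|f\|_{L^p}.
\end{equation}
By Proposition~\ref{embedding}, the supremum is at most a constant times $K$.
\end{proof}

\section{The optimal power of the logarithm}\label{S:optimal}

In \eqref{shell} we applied \eqref{young} to each $k$ separately. However, one function cannot nearly attain that bound for many $k$ at once. We keep the notation of Section~\ref{S:embedding}.

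\begin{Lemma}\label{jawerth}
If $1<u<\rho<\infty$ and $b\in L^u(\rn)$, then
\[
\sum_{k\in\N_0^n}2^{-|k|}c_k(b)^u\lesssim\|b\|_{L^u}^u.
\]
\end{Lemma}

\begin{proof}
Let $W_k(x)=\prod_iw_{k_i}(x_i)$ and $\gamma=u/\rho-1$. By \eqref{kernel}, it is enough to prove that
\begin{equation}\label{positive}
\sum_{k\in\N_0^n}2^{\gamma|k|}\|W_k*b\|_{L^\rho}^u\lesssim\|b\|_{L^u}^u,\qquad b\ge0.
\end{equation}

Suppose first that $n=1$, and give $\N_0$ the measure $\mu(\{l\})=2^{-l}$. By Young's inequality, the sublinear operator $Ub(l)=2^{l/\rho}\|w_l*b\|_{L^\rho}$ satisfies $Ub(l)\le C2^{l/v}\|b\|_{L^v}$ for $v\in\{1,\rho\}$. Thus $Ub(l)>\tau$ forces $2^{-l}<(C\|b\|_{L^v}/\tau)^v$, and summing a geometric series gives
\[
\mu(\{Ub>\tau\})\le2\,(C\|b\|_{L^v}/\tau)^v.
\]
So $U$ has weak types $(1,1)$ and $(\rho,\rho)$. By the Marcinkiewicz interpolation theorem \cite[Theorem 1.3.2]{CFA} it is bounded from $L^u(\R)$ to $L^u(\mu)$, which is \eqref{positive}.

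For $n>1$ write $k=(l,k')$ and
\[
F_{k'}(x_1)=\|W_{k'}*b(x_1,\cdot)\|_{L^\rho(\R^{n-1})}.
\]
Minkowski's inequality gives $\|W_k*b\|_{L^\rho(\rn)}\le\|w_l*F_{k'}\|_{L^\rho(\R)}$. We sum in $l$ by the one-dimensional case, and in $k'$ by induction on $n$. This bounds the left side of \eqref{positive} by a constant times
\[
\int_\R\sum_{k'}2^{\gamma|k'|}F_{k'}(x_1)^u\,dx_1
\lesssim\int_\R\|b(x_1,\cdot)\|_{L^u(\R^{n-1})}^u\,dx_1=\|b\|_{L^u}^u.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{optimal}]
Choose $\rho$ as in Section~\ref{S:core}. By \eqref{besovbound}, \eqref{reduction} and \eqref{layer}, we need only show that $S(b)\lesssim\phi_{s_1,(1-s_1)d}(t)$ when $|b|\le\chi_E$ and $|E|=t\in(0,\infty)$. For $1<u<\rho$, H\"older's inequality, \eqref{count} and Lemma~\ref{jawerth} improve \eqref{shell} to
\begin{align*}
\sum_{|k|=N}2^{-k\cdot s}c_k(b)
&\le\Big(\sum_{|k|=N}2^{-u'k\cdot s}\Big)^{1/u'}\Big(\sum_{|k|=N}c_k(b)^u\Big)^{1/u}\\
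&\lesssim t^{s_1}(N+1)^{d(1-\frac1u)}\,(2^Nt)^{\frac1u-s_1}.
\end{align*}
This time put $A=\log^d(e+1/t)$ and $L=\log_2(A/t)$, so that $2^Nt=A\,2^{N-L}$. Since $1+L_+\lesssim\log(e+1/t)$, inequality \eqref{peetre}, which holds for every real $L$, gives $(N+1)^d\lesssim A(1+|N-L|)^d$. Hence
\[
\sum_{|k|=N}2^{-k\cdot s}c_k(b)\lesssim t^{s_1}A^{1-s_1}(1+|N-L|)^d\,2^{(N-L)(\frac1u-s_1)}.
\]
As before, take $1/u=s_1+\ve$ for $N\le L$ and $1/u=s_1-\ve$ for $N>L$. Summing over $N$, we conclude that
\[
S(b)\lesssim t^{s_1}A^{1-s_1}\approx\phi_{s_1,(1-s_1)d}(t).\qedhere
\]
\end{proof}

\end{document}
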